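# The converse of the Kotake–Narasimhan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ultradifferentiable classes in which the theorem of iterates forces an operator to be elliptic. Among Denjoy–Carleman classes containing the analytic functions, the only exception is the analytic class. Among Braun–Meise–Taylor classes, the only further exceptions are those with $\omega(t^2)=O(\omega(t))$. Under the usual regularity hypotheses on a non-exceptional class, an operator with smooth coefficients satisfies the theorem of iterates if and only if it is elliptic and its coefficients lie in the class. This last statement is new even for Gevrey classes. We also give a lower bound for the loss of Gevrey regularity caused by any non-elliptic analytic operator, and show that it is attained in order two.

## 1. Introduction

### Setting

Let $P=\sum_{|\alpha|\le d}a_\alpha D^\alpha$, with $d\ge1$ and $D=-i\partial$, have smooth coefficients on an open set $\Omega\subset\mathbb R^n$. Let $p$ be its principal symbol.

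A *weight sequence* is a log-convex sequence $M$ with $1=M_0\le M_1$ and $M_k^{1/k}\to\infty$. We write $L\preceq M$ if $(L_k/M_k)^{1/k}$ is bounded, and $L\lhd M$ if it tends to $0$. A *weight matrix* $\mathfrak M$ is a countable family of weight sequences, totally ordered pointwise.

Call a sequence $L$ *allowed* if $L\preceq M$ for some $M\in\mathfrak M$ (Roumieu case), or if $L\lhd M$ for all $M\in\mathfrak M$ (Beurling case). The class $\mathcal C=\mathcal E^{\{\mathfrak M\}}$, respectively $\mathcal E^{(\mathfrak M)}$, and its vectors are defined as follows.

- $u\in\mathcal C(\Omega)$ if for each compact $K\subset\Omega$ there is an allowed $L$ with $\sup_K|D^\beta u|\le L_{|\beta|}$ for all $\beta$.
- $u\in\mathcal C(\Omega;P)$ if for each compact $K\subset\Omega$ there is an allowed $L$ with $\|P^ku\|_{L^2(K)}\le L_{dk}$ for all $k\ge0$.

The *theorem of iterates* is the equality $\mathcal C(\Omega;P)=\mathcal C(\Omega)$.

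Denjoy–Carleman classes correspond to $\mathfrak M=\{M\}$. A *weight function* is a continuous increasing $\omega$, vanishing on $[0,1]$, with $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$ and $\omega\circ\exp$ convex. Its Braun–Meise–Taylor classes correspond to the matrix
$$W^x_k=\sup_{t\ge1}t^ke^{-\omega(t)/x},\qquad x\in\mathbb Q_{>0};$$
see [RS, FS1].

The symbol $[\forall M\,\exists N]$ means "$\forall M\in\mathfrak M\ \exists N\in\mathfrak M$" in the Roumieu case and "$\forall N\in\mathfrak M\ \exists M\in\mathfrak M$" in the Beurling case. We use three standard conditions.

- **(A)** $(k!)$ is allowed, and $(k!)\preceq M$ for all $M\in\mathfrak M$.
- **(D)** $[\forall M\,\exists N]\ \exists C$: $M_{k+1}\le C^{k+1}N_k$ for all $k$.
- **(R)** $[\forall M\,\exists N]\ \exists C$: $M_j^{1/j}/j\le CN_k^{1/k}/k$ for $1\le j\le k$.

**Condition (A) is assumed throughout.** It ensures that $\mathcal C$ contains the analytic functions. For a weight function it means $\omega(t)=O(t)$ in the Roumieu case and $\omega(t)=o(t)$ in the Beurling case. Condition (D) implies that shifts of allowed sequences are allowed. It always holds for weight functions.

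### Known results

Kotake–Narasimhan [KN] and Komatsu [K] proved the theorem of iterates for elliptic operators in the analytic class. General versions are known when (D) holds and $(k!)\lhd M$ for all $M\in\mathfrak M$. The theorem then holds for elliptic $P$ in two cases:

- the coefficients are analytic [FS1];
- the coefficients lie in $\mathcal C(\Omega)$ and each sequence $(M_k/k!)^{1/k}$ is increasing [F, Theorem 2.14]. Concave weights $\omega=o(t)$ are covered, since their matrices are equivalent to matrices of this kind.

In the converse direction, Métivier [M] proved that the theorem of iterates in a Gevrey class $G^s$, $s>1$, forces an analytic operator to be elliptic. Boiti and Jornet [BJ] adapted this to certain weights between two Gevrey weights.

The strongest converse I know of is due to Fürdös and Schindl [FS2]. They treat strongly non-quasianalytic weight sequences, with coefficients that are analytic or lie in a suitable strictly smaller class. For $G^s$ they need coefficients in $G^r$ with $r<s$. Their construction gives $G^s$-vectors outside $G^\sigma$ for $\sigma<(2ds-r)/(2d-1)$, so the loss disappears at $r=s$.

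The converse can fail. Analytic hypoelliptic operators of principal type satisfy the theorem of iterates in the analytic class (Baouendi–Métivier [BM]). They also satisfy it for weights with $\omega(t^2)=O(\omega(t))$ and for certain weight matrices [FS1].

### New results

Call $\mathcal C$ **exceptional** if
$$[\forall M\,\exists N]\ \exists C\ \forall t>0:\qquad \sup_k\frac{t^k}{N_k}\le C\sup_k\frac{(Ckt)^{k/2}}{M_k}.\tag{E}$$

**Theorem 1.**

(a) *Let $\mathcal C$ be non-exceptional and let $P$ be non-elliptic. Suppose either that the coefficients of $P$ are analytic, or that they lie in $\mathcal C(\Omega)$ and (D), (R) hold. Then there is a smooth $u\in\mathcal C(\Omega;P)\setminus\mathcal C(\Omega)$.*

(b) *Let $\mathcal C$ be exceptional and satisfy (D), and let $n\ge2$. Then the non-elliptic operator*
$$P_0=D_1^2+\dots+D_{n-1}^2+x_1^2D_n^2-iD_1D_n$$
*satisfies $\mathcal C(\Omega;P_0)=\mathcal C(\Omega)$ for every open $\Omega\subset\mathbb R^n$.*

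**Theorem 2.**

(i) *A Denjoy–Carleman class is exceptional if and only if $M\preceq(k!)$, that is, if and only if it is the analytic class.*

(ii) *A Braun–Meise–Taylor class is exceptional if and only if $\omega(t)\asymp t$ or $\omega(t^2)=O(\omega(t))$ as $t\to\infty$.*

(iii) *Under (R), condition (E) is equivalent to $[\forall M\,\exists N]\ \exists C\ \forall k:\ M_{2k}\le C^{k+1}k!\,N_k$.*

**Corollary 3.**

(a) *If $(k!)\lhd M$, every non-elliptic analytic operator has a smooth vector in $\mathcal E^{(M)}(\Omega;P)\setminus\mathcal E^{\{M\}}(\Omega)$.*

(b) *Let $\mathcal C$ be the Roumieu or Beurling class of either*

- *a weight sequence satisfying (D), with $(M_k/k!)^{1/k}$ increasing to $\infty$, or*
- *a weight function $\omega=o(t)$, concave for large $t$, with $\omega(t^2)\ne O(\omega(t))$.*

*Then, for every operator $P$ with smooth coefficients,*
$$\mathcal C(\Omega;P)=\mathcal C(\Omega)\iff P\text{ is elliptic and its coefficients lie in }\mathcal C(\Omega).$$

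Both parts include quasianalytic classes.

**Theorem 4.** *Let $s>1$ and let $P$ be non-elliptic. There is a smooth $u\in G^s(\Omega;P)$ that lies in no $G^\sigma(\Omega)$ with $\sigma<s'$, where*
$$s'=\frac{2ds-1}{2d-1}\ \text{ if the coefficients are in }G^s,\qquad s'=\frac{3ds-2}{3d-2}\ \text{ if they are analytic.}$$
*For $d=2$ and every $n\ge2$ the second value is optimal, since $G^s(\Omega;P_0)\subset G^{(3s-1)/2}(\Omega)$.*

The second value is the exponent $(ds-\delta)/(d-\delta)$ of [BM] with $\delta=2/3$. We do not determine all operators that satisfy the theorem of iterates in an exceptional class.

### Method

Like Métivier, we superpose wave packets concentrated at a characteristic point. Explicit packets are inadequate when the coefficients are no smoother than the class. For example, if $P=D_1D_2+V$ with $V\in G^s$, then $P^k(e^{i\lambda x_2}\chi)$ contains a term with the factor $\lambda^{k-1}D_1^{k-1}V$. For $\lambda\approx k^s$ this can be as large, up to $C^k$, as the elliptic bound $\lambda^{2k}$.

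The packet must therefore be adapted to the coefficients. We do this by an abstract lemma on almost normal operators (Lemma 4.1), applied to a bounded model of $P$ in the Hermite basis. The construction uses no compactly supported functions.

Constants $C,c>0$ may change from line to line. They never depend on the running indices or on $\lambda$ and $t$.

## 2. The exceptional classes

For $0<\theta\le1$ put
$$\Phi_M^\theta(t)=\sup_{k\ge0}\frac{(t^\theta k^{1-\theta})^k}{M_k},$$
where the term $k=0$ equals $1$. This function is nondecreasing and grows faster than any power of $t$. By (A), $M_k\ge(ck)^k$. Hence the supremum is attained, and every maximizing index satisfies
$$k\le Ct,\qquad M_k\le(Ct)^k.\tag{2.1}$$

Write $M\to_\theta N$ if $\Phi^1_N(t)\le C\Phi^\theta_M(Ct)$ for some $C$ and all $t>0$. Let $(E_\theta)$ be the condition $[\forall M\,\exists N]\ M\to_\theta N$. Thus (E) is $(E_{1/2})$.

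**Lemma 2.1.** *The conditions $(E_\theta)$, $0<\theta<1$, are all equivalent.*

*Proof.* If $\theta<\theta'$, then (2.1) gives $\Phi_M^\theta(t)\le\Phi_M^{\theta'}(Ct)$. So $(E_\theta)$ implies $(E_{\theta'})$, and it remains to show that $(E_\theta)$ implies $(E_{\theta^2})$.

Suppose $M\to_\theta N$. Evaluate this inequality at $et^\theta j^{1-\theta}$ and use $(j/k)^k\le e^j$:
$$e^j\frac{(t^\theta j^{1-\theta})^j}{N_j}\le C\sup_k\frac{(Ct^{\theta^2}k^{1-\theta^2})^k}{M_k}\Big(\frac jk\Big)^{\theta(1-\theta)k}\le Ce^j\,\Phi_M^{\theta^2}(Ct).$$
Thus $\Phi_N^\theta(t)\le C\Phi_M^{\theta^2}(Ct)$. Consequently $M\to_\theta N\to_\theta N'$ implies $M\to_{\theta^2}N'$. ∎

**Proof of Theorem 2(i).** If $M\preceq(k!)$, then $\log\Phi_M^\theta(t)\asymp t$ for every $\theta$, and (E) holds.

Conversely, suppose $\Phi_M^1(t)\le C_0\Phi_M^{1/2}(C_0t)$, and take $t=4C_0j$. The terms with $k\le j$ in $\Phi_M^{1/2}(C_0t)$ are at most $\Phi_M^1(t/2)$, which is $o(\Phi_M^1(t))$. So for large $j$ a maximizing index satisfies $k>j$. Log-convexity and (2.1) give $M_j^{1/j}\le M_k^{1/k}\le Cj$. ∎

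**Proof of Theorem 2(ii).** Legendre duality, with the dual variable rounded down to an integer, gives
$$\omega(t)/x-\log t\le\log\Phi^1_{W^x}(t)\le\omega(t)/x\qquad(t\ge1).\tag{2.2}$$
If $\omega(t)\asymp t$, then (E) holds as in (i). If $\omega(t^2)=O(\omega(t))$, then (E) follows from (2.2) and $\Phi_M^{1/2}(t)\ge\Phi_M^1(\sqrt t)$.

Conversely, let $\Phi_N^1(t)\le C\Phi_M^{1/2}(Ct)$ for two members of the matrix. Let $t$ be large and let $k$ be a maximizing index on the right. By (2.1), $e^k\le\Phi_M^1(Ct)$, so $k\le C\omega(t)$. The maximal term is at most $\Phi_M^1(\sqrt{Ckt})$. Put $r(t)=t/\omega(t)$. From (2.2) and the doubling of $\omega$ we obtain, for some $C_0\ge1$ and all large $t$,
$$\omega(t)\le C_0\,\omega(t'),\qquad t'=\sqrt{t\,\omega(t)}=t/\sqrt{r(t)}.\tag{2.3}$$
In particular $r(t')\le C_0\sqrt{r(t)}$.

Suppose first that $\liminf r<\infty$, and fix $R>\max(C_0^2,\liminf r)$. Let $t_1$ be large with $r(t_1)>R$, and let $t$ be the first point after $t_1$ with $r(t)=R$. Then $t'<t$ and $r(t')<R$, so $t'<t_1$. Hence $\omega(t_1)\ge\omega(t)/C_0$, and $r(t_1)\le C_0R$. So $r$ is eventually bounded, and $\omega(t)\asymp t$.

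Suppose now that $r\to\infty$, and put $g(t)=\omega(t)/\sqrt t$. For large $t$ we have $1\le t'<t$ and
$$g(t)\le C_0\,r(t)^{-1/4}g(t')\le g(t')/2.$$
Hence $g$ is bounded, and (2.3) gives $\omega(t)\le C\omega(t^{3/4})$. Three iterations give $\omega(t)\le C\omega(\sqrt t)$. ∎

**Proof of Theorem 2(iii).** The stated inequality gives $t^k/N_k\le C(Ckt)^k/M_{2k}$, which implies (E).

Conversely, by (R) and Lemma 2.1 it suffices to consider $M,M',N$ such that $(M,M')$ satisfies the inequality in (R) and $M'\to_{1/4}N$. Put $\rho=M_{2j}^{1/(2j)}/(2j)\ge c$ and $t=j\rho^4$. We have $M'_k\ge(ck\rho)^k$ for $k\ge2j$, and $M_k'\ge(ck)^k$ for all $k$. Therefore
$$\frac{(j\rho^4)^j}{N_j}\le C\sup_k\frac{(C\rho k)^k(j/k)^{k/4}}{M_k'}\le C^{j+1}\rho^{2j}.$$
This gives $M_{2j}=(2j\rho)^{2j}\le C^{j+1}j!\,N_j$. ∎

## 3. Reduction to test families

For a compact set $K\subset\Omega$, let $\ell_k$ be the largest of $1$ and the numbers $|\beta|^{-1}\sup_K|D^\beta a_\alpha|^{1/|\beta|}$, where $1\le|\beta|\le k$ and $|\alpha|\le d$. The sequence $\ell_k$ is nondecreasing. Put
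$$\Lambda_k=k\ell_k,\qquad \nu=n+3,\qquad L_k=\Lambda_{k+\nu}^{k+\nu}.\tag{3.1}$$

*Under either hypothesis on the coefficients in Theorem 1(a), $L$ is allowed.* For analytic coefficients, $\ell_k$ is bounded and (A) applies. In the other case, (R) gives
$$\ell_k\le C_h+hN_k^{1/k}/k$$
for some $N,h$ (Roumieu case) or for all $N,h$ (Beurling case). Then (A) and (D) apply.

**Lemma 3.1.** *Let $Q\subset K$ be compact, $k\ge1$ and $R\ge\Lambda_{dk}$. If $\|D^\beta f\|_{L^2(Q)}\le R^{|\beta|}$ for $|\beta|\le dk$, then $\|P^kf\|_{L^2(Q)}\le C^kR^{dk}$.*

*Proof.* Put $\rho=dk/(2enR)$. For $m\le dk$ let
$$|f|_m=\sum_{|\beta|\le m}\frac{\rho^{|\beta|}}{\beta!}\|D^\beta f\|_{L^2(Q)}.$$
Since $en\rho\ell_{dk}\le1/2$, Leibniz' rule gives $|a_\alpha f|_m\le C|f|_m$. Also $|D_if|_{m-1}\le(m/\rho)|f|_m\le2enR|f|_m$. Hence $|Pf|_{m-d}\le CR^d|f|_m$. Iterate this and use $|f|_{dk}\le e^{n\rho R}\le e^{dk}$. ∎

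Taking $R=\Lambda_{dk}+hM_{dk}^{1/(dk)}$, we obtain under the same hypotheses on the coefficients
$$\mathcal C(\Omega')\subset\mathcal C(\Omega';P)\quad\text{for every open }\Omega'\subset\Omega.\tag{3.2}$$

**Definition.** Let $0<\theta<1$ and let $L$ be a positive sequence. A *test family of type $(\theta,L)$* consists of compact sets $Q\subset\Omega$ and $Q'\subset\operatorname{int}Q$, and functions $v_\lambda\in C^\infty(\mathbb R^n)$ indexed by an infinite arithmetic progression of positive integers, with the following properties.

- **(T1)** On compact sets, each derivative of $v_\lambda$ grows at most polynomially in $\lambda$. On each compact set disjoint from $Q'$ we have $|D^\beta v_\lambda|\le C^{|\beta|+1}|\beta|!$.
- **(T2)** $\lambda^j\le C^{j+1}\big(j!+\max_{|\beta|=j}\sup_Q|D^\beta v_\lambda|\big)$ for all $j\ge0$.
- **(T3)** $\|P^kv_\lambda\|_{L^2(Q)}\le C^{k+1}\big((\lambda^\theta k^{1-\theta})^{dk}+L_{dk}\big)$ for all $k\ge0$.

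The next two propositions are proved in Sections 4 and 5.

**Proposition A.** *Every non-elliptic $P$ with smooth coefficients has a test family of type $(1-\frac1{2d},L)$, where $L$ is given by (3.1) for some compact $K\subset\Omega$.*

**Proposition B.** *Every non-elliptic $P$ with analytic coefficients has a test family of type $(1-\frac2{3d},(k!))$.*

**Lemma 3.2.** *Let $P$ have a test family of type $(\theta,L)$. Let $\mathfrak F,\mathfrak N$ be weight matrices whose members $M$ all satisfy $(k!)\preceq M$. Suppose that $M\to_\theta N$ holds for no $M\in\mathfrak F$ and $N\in\mathfrak N$. Then there is $u\in C^\infty(\mathbb R^n)$, analytic outside $Q'$, such that $u\notin\mathcal E^{\{\mathfrak N\}}(\Omega)$ and*
$$\|P^ku\|_{L^2(Q)}\le C^{k+1}L_{dk}+C_{M,h}\,h^{dk}M_{dk}\qquad(M\in\mathfrak F,\ h>0).\tag{3.3}$$

*Proof.* Let $F$ be the Fréchet space of sequences $c=(c_\lambda)$ for which all the norms
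$$\|c\|_{M,H}=\sum_\lambda|c_\lambda|\,\Phi_M^\theta(H\lambda),\qquad M\in\mathfrak F,\ H\in\mathbb N,$$
are finite. These norms form a directed family. By (T1), the map $c\mapsto u_c=\sum c_\lambda v_\lambda$ is continuous from $F$ to $C^\infty(\mathbb R^n)$, and each $u_c$ is analytic outside $Q'$. Each $u_c$ satisfies (3.3), by (T3) and
$$(\lambda^\theta k^{1-\theta})^{dk}\le H^{-\theta dk}M_{dk}\,\Phi_M^\theta(H\lambda).$$

Suppose that every $u_c$ lies in $\mathcal E^{\{\mathfrak N\}}(\Omega)$. Then $F$ is the union of the closed absolutely convex sets
$$\Big\{c:\ \sup_Q|D^\beta u_c|\le m^{|\beta|+1}N_{|\beta|}\text{ for all }\beta\Big\},\qquad N\in\mathfrak N,\ m\in\mathbb N.$$
By Baire's theorem, one of them is a neighbourhood of $0$. Testing on sequences with one nonzero entry and using (T2), we find $M,N,H$ with
$$\lambda^j\le C^{j+1}N_j\,\Phi_M^\theta(H\lambda)\quad\text{for all }j,\lambda.$$
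By monotonicity of the functions $\Phi$, this gives $M\to_\theta N$, a contradiction. ∎

**Proof of Theorem 1(a).** Let $\theta=1-\frac1{2d}$. By Lemma 2.1, $(E_\theta)$ fails. So Proposition A and Lemma 3.2 apply:

- in the Roumieu case, with $\mathfrak N=\mathfrak M$ and $\mathfrak F=\{M\}$ for a suitable $M$;
- in the Beurling case, with $\mathfrak F=\mathfrak M$ and $\mathfrak N=\{N\}$ for a suitable $N$.

The resulting $u$ is not in $\mathcal C(\Omega)$. It satisfies the vector estimates on $Q$ by (3.3), because $L$ is allowed. It satisfies them on compact subsets of $\Omega\setminus Q'$ by (3.2). ∎

**Proof of Corollary 3.** For (a), argue in the same way with $\mathfrak F=\mathfrak N=\{M\}$, using Theorem 2(i).

In (b), the classes satisfy (D) and (R), and they are non-exceptional by Theorem 2. The implication $\Leftarrow$ is the theorem of [F] quoted above, since vectors of an elliptic operator are smooth.

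Conversely, assume $\mathcal C(\Omega;P)=\mathcal C(\Omega)$. Each monomial $x^\alpha$ is then a vector. By (D), so is $Px^\alpha$, and hence $Px^\alpha\in\mathcal C(\Omega)$. Since $\mathcal C(\Omega)$ is an algebra, induction on $|\alpha|$ gives $a_\alpha\in\mathcal C(\Omega)$. Theorem 1(a) now shows that $P$ is elliptic. ∎

**Proof of the existence statement in Theorem 4.** For $M_k=k!^s$ we have $\log\Phi^\theta_M(t)\asymp t^{1/s'}$, where $s'=1+(s-1)/\theta$. Apply Lemma 3.2 with $\mathfrak F=\{(k!^s)\}$ and $\mathfrak N=\{(k!^\sigma):\sigma\in\mathbb Q,\ 1\le\sigma<s'\}$, and use (3.2) as before. Propositions A and B give the two values of $s'$. ∎

## 4. Proof of Proposition A

The following lemma says that an approximate null vector of an almost normal operator is close to a vector all of whose iterates are small. Its proof is a duality argument with a positive commutator, in the style of Hörmander's $L^2$ method.

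**Lemma 4.1.** *Let $T$ be a bounded operator on a Hilbert space $\mathcal H$, let $\eta>0$, and suppose $\|[T,T^*]\|\le\eta$. Let $f$ be a unit vector with $\|Tf\|^2\le\eta$. Then there is $w\in\mathcal H$ with*
$$\|w-f\|\le\frac12,\qquad\sum_{k\ge0}\frac{\|T^kw\|^2}{(5\eta)^k\,k!}\le1.$$

*Proof.* On finitely supported sequences in $\ell^2(\mathbb N_0;\mathcal H)$ define
$$(BV)_k=\sqrt{5\eta(k+1)}\,V_{k+1}-TV_k.$$
Let $B^*$ be its formal adjoint. Then $BB^*-B^*B=5\eta+[T,T^*]\ge4\eta$, so $\|B^*V\|^2\ge4\eta\|V\|^2$.

For $F=(f,0,0,\dots)$ we have $\|BF\|=\|Tf\|$. Hence
$$|\langle F,B^*V\rangle|\le\sqrt\eta\,\|V\|\le\tfrac12\|B^*V\|.$$
So the orthogonal projection $F'$ of $F$ onto the closure of the range of $B^*$ has norm at most $1/2$.

The sequence $W=F-F'$ has norm at most $1$ and is orthogonal to that range. This orthogonality means that $\sqrt{5\eta(k+1)}\,W_{k+1}=TW_k$ for all $k$. Take $w=W_0$. ∎

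After an affine change of coordinates we may assume that $K=[-1,1]^n\subset\Omega$ and $p(0,\xi_0)=0$, where the first component of $\xi_0$ is $1$. Put
$$Q=[-\tfrac12,\tfrac12]^n,\qquad Q'=[-\tfrac14,\tfrac14]^n,\qquad\lambda=384J,$$
where $J$ runs through the large integers.

### Step 1. Polynomial approximation of the coefficients

Let $\sigma(t)=\sup_{m\ge0}m\log(t/\Lambda_m)$, where the term $m=0$ equals $0$. Then $\sigma(t)\le t$ and $\sigma(t)/\log t\to\infty$. Moreover
$$\sigma(ts)\le2t\,\sigma(s)+t\qquad(t\ge1,\ s>0).\tag{4.1}$$
Indeed, if $m\ge t$, put $q=\lfloor m/t\rfloor$. Then $m\le2tq$ and $\Lambda_m/t\ge\Lambda_q$, so $m\log(ts/\Lambda_m)\le2t\sigma(s)$. If $1\le m<t$, then
$$m\log(ts/\Lambda_m)\le m\log(t/m)+m\log(s/\Lambda_1)\le t+t\sigma(s).$$

Let $\mathsf T_j,\mathsf U_j$ be the Chebyshev polynomials of the first and second kind, and put $\mathsf T_\gamma(x)=\prod_i\mathsf T_{\gamma_i}(x_i)$. Expand $a_\alpha=\sum_\gamma c_{\alpha\gamma}\mathsf T_\gamma$ on $K$.

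At any point of $K$, the Taylor polynomial of degree $m$ of $a_\alpha$ in one variable is bounded by $C$ on the complex disc of radius $1/(2e\ell_m)$. Compose it with the cosine and apply Cauchy's estimate on a disc of radius $1/(4e\ell_m)$. This gives
$$|\partial_{\varphi_i}^m[a_\alpha(\cos\varphi_1,\dots,\cos\varphi_n)]|\le C(4e\Lambda_m)^m.$$
Integrating by parts in the Fourier coefficients, we get
$$|c_{\alpha\gamma}|\le Ce^{-\sigma(|\gamma|/H)},\qquad H=4en.\tag{4.2}$$

Define
$$a^J_\alpha=\sum_{|\gamma|\le J}c_{\alpha\gamma}\mathsf T_\gamma,\qquad\varepsilon=\frac{\sigma(J/(4H))-\nu\log J}{J}.$$
For large $J$ we have $0<\varepsilon<1$. If $1\le j\le J/4$, then (4.1) with $t=J/(4j)$ gives $\varepsilon j\le\frac12\sigma(j/H)+\frac14$. If $J/4<j\le J$, then $\varepsilon j\le\sigma(j/H)-\nu\log j$. Since $\nu=n+3$, it follows that
$$\sum_{|\gamma|\le J}(1+|\gamma|)^2e^{\varepsilon|\gamma|}|c_{\alpha\gamma}|\le C.\tag{4.3}$$

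For $|\beta|\le m\le\lambda$ we also have
$$e^{-\varepsilon J}+\lambda^{-|\beta|}\sup_Q|D^\beta(a_\alpha-a_\alpha^J)|\le C^{m+1}L_m\lambda^{-m}.\tag{4.4}$$
For the first term, use the index $m+\nu$ in the definition of $\sigma$. The same index in (4.2) gives $|c_{\alpha\gamma}|\le C^{m+1}L_m|\gamma|^{-m-\nu}$. Also $|\mathsf T_j(x+z)|\le e^{Cj|z|}$ for real $|x|\le\frac12$ and complex $|z|\le\frac14$. For $|\gamma|>J$, Cauchy's estimate with radius $|\beta|/(1536|\gamma|)\le\frac14$ therefore gives $|D^\beta\mathsf T_\gamma|\le(C|\gamma|)^{|\beta|}$ on $Q$. Summing over $|\gamma|>J$ proves (4.4).

### Step 2. A bounded model of $P$

On $\mathcal H=L^2(\mathbb R^n)$ put $A_i=\frac12(x_i+\lambda^{-1}\partial_i)$. Let $(e_\beta)$ be the orthonormal Hermite basis, with $e_0$ a multiple of $e^{-\lambda|x|^2/2}$ and
$$A_ie_\beta=\sqrt{\beta_i/(2\lambda)}\;e_{\beta-1_i}.$$
Here $1_i$ is the $i$-th unit multi-index. Let $\mathcal H_m$ be the span of the $e_\beta$ with $|\beta|\le m$.

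The operators $x_i=A_i+A_i^*$ and $D_i/\lambda=-i(A_i-A_i^*)$ map $\mathcal H_m$ to $\mathcal H_{m+1}$ with norm at most $\sqrt{2(m+1)/\lambda}$. This bound is at most $1/8$ when $m<3J$. It also gives
$$\|D^\beta(e^{i\lambda x\cdot\xi_0}g)\|\le(C(\lambda+|\beta|))^{|\beta|}\|g\|\qquad(g\in\mathcal H_{3J}).\tag{4.5}$$

Define truncated operators by
$$B_ie_\beta=\sqrt{\min(\beta_i,3J)/(2\lambda)}\;e_{\beta-1_i}.$$
Then $\|B_i\|\le1/16$ and $\|[B_i,B_i^*]\|\le1/(2\lambda)$. For $i\ne j$, $B_i$ commutes with $B_j$ and $B_j^*$. For $z\in\mathbb C$ put
$$X_i(z)=e^{-z}B_i+e^zB_i^*,\qquad Y_i(z)=-i(e^{-z}B_i-e^zB_i^*).$$
Consider the ordered polynomial
$$\mathcal P(X,Y)=\sum_{|\alpha|\le d}\lambda^{|\alpha|-d}a_\alpha^J(X)(\xi_0+Y)^\alpha,$$
and set $T_z=\mathcal P(X(z),Y(z))$.

On $\mathcal H_{3J-1}$, the operators $X_i(0)$ and $Y_i(0)$ agree with $x_i$ and $D_i/\lambda$. So for $J\ge d$,
$$T_0g=\mathcal P(x,D/\lambda)g\in\mathcal H_{3J}\qquad(g\in\mathcal H_J).\tag{4.6}$$
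The contraction $E$ defined by $Ee_\beta=e^{-\varepsilon|\beta|}e_\beta$ satisfies $T_0E=ET_\varepsilon$.

### Step 3. The operator $T_\varepsilon$ is almost normal

For imaginary $z$, the operator $X_i(z)$ is a self-adjoint contraction. If $q$ is a polynomial of degree $j$, then $q(X_i(z))$ is a Laurent polynomial of degree at most $j$ in $e^z$. The maximum principle gives
$$\|q(X_i(\varepsilon))\|\le e^{\varepsilon j}\sup_{[-1,1]}|q|.\tag{4.7}$$
By (4.3), it follows that $\|T_0\|,\|T_\varepsilon\|\le C$.

For bounded operators $X,X',S$ put $\Delta=XS-SX'$. The Chebyshev recurrence gives, for $j\ge1$,
$$\mathsf T_j(X)S-S\,\mathsf T_j(X')=\mathsf U_{j-1}(X)\Delta+2\sum_{m=1}^{j-1}\mathsf U_{j-1-m}(X)\,\Delta\,\mathsf T_m(X').$$
Recall that $|\mathsf T_m|\le1$ and $|\mathsf U_m|\le m+1$ on $[-1,1]$. So if $X$ and $X'$ both satisfy the bound (4.7), the norm of this expression is at most $j^2e^{\varepsilon j}\|\Delta\|$.

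Let $Z$ be the $2n$-tuple $(X(\varepsilon),Y(\varepsilon))$. Let $Z'$ be either $Z$ or the zero tuple acting on $\mathbb C$. The product rule and (4.3) give, for every bounded $S$ between the corresponding spaces,
$$\|\mathcal P(Z)S-S\,\mathcal P(Z')\|\le C\max_i\|Z_iS-SZ_i'\|.\tag{4.8}$$

Take $Z'=Z$ and $S=Z_j^*$. Since $\|[Z_i,Z_j^*]\|\le C/\lambda$, we get $\|[Z_j,T_\varepsilon^*]\|=\|[T_\varepsilon,Z_j^*]\|\le C/\lambda$. Applying (4.8) again with $S=T_\varepsilon^*$ gives
$$\|[T_\varepsilon,T_\varepsilon^*]\|\le C/\lambda.$$

Next take $Z'=0$ and $S:1\mapsto e_0$. We have $\|Z_ie_0\|\le C\lambda^{-1/2}$. By (4.4), $\mathcal P(0,0)=p(0,\xi_0)+O(1/\lambda)=O(1/\lambda)$. Hence
$$\|T_\varepsilon e_0\|^2\le C/\lambda.$$

Lemma 4.1 now provides $w$ with $\|w\|\le1$, $|\langle w,e_0\rangle|\ge\frac12$ and $\|T_\varepsilon^kw\|\le(Ck/\lambda)^{k/2}$.

### Step 4. The test functions and (T3)

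Let $\Pi$ be the orthogonal projection onto $\mathcal H_J$. Put
$$g_k=\Pi ET_\varepsilon^kw,\qquad f_k=e^{i\lambda x\cdot\xi_0}g_k,\qquad v_\lambda=f_0.$$
We have $\|(1-\Pi)E\|\le e^{-\varepsilon J}$ and $T_0E=ET_\varepsilon$. Therefore
$$\tfrac12\le\|g_0\|\le1,\qquad\|g_k\|\le\min\{C^k,(Ck/\lambda)^{k/2}\},\qquad\|T_0g_k-g_{k+1}\|\le C^{k+1}e^{-\varepsilon J}.\tag{4.9}$$

Fix $k\ge1$ and put $m=dk$. If $\Lambda_m>\lambda$, then (4.5) and Lemma 3.1 give $\|P^kv_\lambda\|_{L^2(Q)}\le C^k\Lambda_m^m\le C^kL_m$.

Suppose instead that $\Lambda_m\le\lambda$, so that $m\le\lambda$. By (4.6), $Pf_j=\lambda^d(f_{j+1}+r_j)$, where
$$r_j=e^{i\lambda x\cdot\xi_0}(T_0g_j-g_{j+1})+\lambda^{-d}\sum_\alpha(a_\alpha-a_\alpha^J)D^\alpha f_j.$$
For $j<k$ and $|\beta|\le m$, Leibniz' rule and (4.4), (4.5), (4.9) give
$$\|D^\beta r_j\|_{L^2(Q)}\le C^kL_m\lambda^{|\beta|-m}.$$
Now
$$P^kv_\lambda=\lambda^{dk}f_k+\sum_{j<k}\lambda^{d(j+1)}P^{k-1-j}r_j.$$
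By Lemma 3.1 with $R=\lambda$, each term of the sum has $L^2(Q)$-norm at most $C^kL_m$. The first term has norm at most $\lambda^{dk}(Ck/\lambda)^{k/2}$. This proves (T3) with $\theta=1-\frac1{2d}$.

### Step 5. Conditions (T1) and (T2)

If $|\beta|\le J$, then $D^\beta v_\lambda=e^{i\lambda x\cdot\xi_0}G$ with $G\in\mathcal H_{2J}$ and $\|G\|\le(C\lambda)^{|\beta|}$. By Step 2, $\|x_i^JG\|\le8^{-J}\|G\|$. So the $L^2$-norm of $G$ on $\{|x_i|>\frac14\}$ is at most $2^{-J}\|G\|$. This yields
$$\|D^\beta v_\lambda\|_{L^2(\mathbb R^n\setminus Q')}\le C^{|\beta|+1}|\beta|!.\tag{4.10}$$
For $|\beta|>J$, (4.10) follows directly from (4.5). Sobolev's inequality, (4.5) and (4.10) give (T1).

Finally, $\|D_1v_\lambda\|=\|(\lambda+D_1)g_0\|\ge\frac78\lambda\|v_\lambda\|$. Plancherel's theorem and Jensen's inequality give $\|D_1^jv_\lambda\|\ge\frac12(7\lambda/8)^j$. Together with (4.10), this proves (T2). ∎

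## 5. Proof of Proposition B

Assume $0\in\Omega$ and $p(0,\xi_0)=0$ with $\xi_0\ne0$.

**The phase.** We choose a complex symmetric matrix $B$ with $\operatorname{Im}B\ge0$, and exponents $\kappa_i\in\{\frac13,\frac23\}$, with the following property.

> $(*)$ The linear part of $p(x,\xi_0+Bx+\eta)$ at $x=\eta=0$ contains $x_i$ only if $\kappa_i=\frac23$, and contains $\eta_i$ only if $\kappa_i=\frac13$.

The choice of $B$ is modelled on Hörmander's non-solvability construction [H1, Chapter VI]. Put $b=\partial_\xi p(0,\xi_0)$ and $w=-\partial_xp(0,\xi_0)$. The linear part is $(Bb-w)\cdot x+b\cdot\eta$. Replacing $\xi_0$ by $-\xi_0$ changes the sign of $w\cdot\bar b$, so we may assume $\operatorname{Im}(w\cdot\bar b)\ge0$. There are three cases.

- If $b=0$, take $B=0$ and all $\kappa_i=\frac23$.
- If $b\ne0$ is a complex multiple of a real vector, rotate the coordinates and multiply $P$ by a constant so that $b=(1,0,\dots,0)$. Then $\operatorname{Im}w_1\ge0$. Take $B=\operatorname{diag}(w_1,0,\dots,0)$, $\kappa_1=\frac13$, and $\kappa_i=\frac23$ for $i>1$.
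- If $\operatorname{Re}b$ and $\operatorname{Im}b$ are independent, put $t=\operatorname{Im}(w\cdot\bar b)/|b|^2$. Then $(w-itb)\cdot\bar b$ is real. This is exactly the condition for a real symmetric $R$ with $Rb=w-itb$ to exist. Take $B=R+itI$ and all $\kappa_i=\frac13$.

**The amplitude.** For $0<\kappa<1$, the Gelfand–Shilov space $S_\kappa^{1-\kappa}$ is nontrivial [GS, Chapter IV, §8]. So there is an entire function $F_\kappa$ with $F_\kappa(0)=1$ and
$$|F_\kappa(x+iy)|\le C\exp(-c|x|^{1/\kappa}+C|y|^{1/\kappa}).$$
Put
$$\phi=x\cdot\xi_0+\tfrac12Bx\cdot x,\qquad g(x)=\prod_iF_{\kappa_i}(\lambda^{\kappa_i}x_i),\qquad v_\lambda=e^{i\lambda\phi}g.$$
With $[z]=\sum_i|z_i|^{1/\kappa_i}$, we have
$$|g(x+z)|\le Ce^{-c\lambda[x]+C\lambda[z]}\qquad(x\in\mathbb R^n,\ z\in\mathbb C^n).\tag{5.1}$$
Take $Q=[-r_0,r_0]^n$ with $r_0$ small, $Q'=\{0\}$, and $\lambda$ large. Since $\operatorname{Im}\phi\ge0$ on $\mathbb R^n$, Cauchy's estimates and (5.1) give (T1).

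**Proof of (T2).** Choose $i$ with $\xi_{0,i}\ne0$. Then $|\partial_iv_\lambda(0)|\ge c\lambda$, while $|v_\lambda|\le C$ on $\mathbb R^n$. The cases $j=0,1$ follow.

For $j\ge2$ put $\Theta=\sup_Q|\partial_i^jv_\lambda|^{1/j}$ and $r=\min(r_0,j/(e\Theta))$. The Taylor polynomial of degree $j-1$ of $v_\lambda$ along the $i$-th axis is bounded by $C+1$ on $[-r,r]$. Bernstein's inequality at the midpoint gives $c\lambda\le(C+1)j/r$. Hence $\lambda\le C\max(j,\Theta)$, which is (T2).

**Proof of (T3).** Write
$$\tilde P=\lambda^{-d}e^{-i\lambda\phi}Pe^{i\lambda\phi}=\sum_\alpha b_\alpha(x,\lambda)(D/\lambda)^\alpha.$$
On a complex neighbourhood of $Q$, the polynomial $\sum b_\alpha\eta^\alpha$ equals $p(x,\xi_0+Bx+\eta)$ up to coefficients of size $O(1/\lambda)$.

Let $x\in Q$ and $1\le k\le c_0\lambda$, with $c_0$ small. Put $\tau=k/\lambda$ and $\rho=\tau+[x]\le1$. On the polydisc $|z_i-x_i|\le\tau^{\kappa_i}$ we have $|z_i|\le2\rho^{\kappa_i}$, and $|g|\le C^ke^{-c\lambda\rho}$ by (5.1).

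Shrink this polydisc to its centre in $k$ equal steps. At each step, Cauchy's estimate bounds each $D_i/\lambda$ by a factor $C\tau^{1-\kappa_i}\le C\rho^{1-\kappa_i}$. By $(*)$, the linear terms of the symbol contribute at most $C\rho^{2/3}$. So do the terms of higher degree, and the terms of size $1/\lambda\le\rho$. Hence
$$|P^kv_\lambda(x)|\le C^k\lambda^{dk}\rho^{2k/3}e^{-c\lambda\rho}\le C^k\lambda^{dk}(k/\lambda)^{2k/3}.$$

If $k>c_0\lambda$, then $|v_\lambda|\le Ce^{C\lambda}\le C^k$ on a fixed complex neighbourhood of $Q$. Cauchy's estimates then give $|P^kv_\lambda|\le C^kk^{dk}$ on $Q$. This proves (T3) with $\theta=1-\frac2{3d}$ and $L_k=k!$. ∎

## 6. The operator $P_0$

The operator $P_0$ is characteristic at $x_1=0$, $\xi=(0,\dots,0,1)$. The next estimate is of the kind proved in [BM] for operators of principal type. We give a direct proof.

Fix a ball $V$ and an open set $W$ with $V\Subset W\Subset\Omega$. Choose Ehrenpreis cutoffs $\chi_k\in C_c^\infty(W)$, equal to $1$ on a fixed neighbourhood of $\overline V$, with $|D^\beta\chi_k|\le(Ck)^{|\beta|}$ for $|\beta|\le11k$ [H2, §1.4].

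**Lemma 6.1.** *If $P_0^ju\in L^2(W)$ for all $j\ge0$, then for $k\ge1$*
$$\big\|(|\xi|^{2/3}k^{1/3})^{2k}\,\widehat{\chi_ku}\big\|_{L^2}\le C^k\max_{j\le k}k^{2(k-j)}\|P_0^ju\|_{L^2(W)}.\tag{6.1}$$

*Proof.* Write $t=x_1$, and take the Fourier transform in the other variables, with dual variable $\eta=(\eta_2,\dots,\eta_n)$. Then $P_0$ becomes
$$P_\eta=-\partial_t^2-\eta_n\partial_t+t^2\eta_n^2+\eta_2^2+\dots+\eta_{n-1}^2.$$
Let $U_{j,\beta}(t,\eta)$ be the partial Fourier transform of $k^{-2j-|\beta|}(D^\beta\chi_k)P_0^ju$. Leibniz' rule gives
$$P_\eta U_{j,\beta}=k^2U_{j+1,\beta}+\sum_{1\le|\gamma|\le2}k^{|\gamma|}R_\gamma U_{j,\beta+\gamma}.\tag{6.2}$$
Here $R_\gamma$ is homogeneous of degree $2-|\gamma|$ in $(\partial_t,\eta)$. Its coefficients are constants or multiples of $t^2$, and the coefficient of $\partial_t$ is constant.

Fix $\eta$. The $U_{j,\beta}$ are supported in a fixed bounded interval, and by (6.2) they are smooth in $t$. Norms below are in $L^2(dt)$. Put
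$$\tau=\max(|\eta|,k),\qquad r=(k/\tau)^{1/3},\qquad S(\eta)=\max_{j\le k,\ |\beta|\le11k}\|U_{j,\beta}\|.$$

*First claim:*
$$\|U_{j,\beta}\|\le C^kr^{4(k-j)}S\qquad(j\le k,\ |\beta|\le3k).\tag{6.3}$$
This is trivial if $|\eta|\le k$. Otherwise, define $\psi$ by $\psi(0)=0$ and $\psi'=\frac12\eta_nr^2\,\mathbf 1_{[-r,r]}$. Then $|\psi|\le k/2$. For $U\in C_c^\infty(\mathbb R)$ and $f=e^\psi U$, integration by parts gives
$$\begin{aligned}\operatorname{Re}\int e^{2\psi}(P_\eta U)\overline U&=\|f'\|^2+\int\big(\eta_n\psi'-\psi'^2+t^2\eta_n^2+|\eta|^2-\eta_n^2\big)|f|^2\\&\ge\|f'\|^2+\tfrac14r^2\tau^2\|f\|^2.\end{aligned}$$
Take $U=U_{j,\beta}$ and insert (6.2). After integrating the $\partial_t$ in $R_\gamma$ by parts, the left side is at most
$$k^2\|e^\psi U_{j+1,\beta}\|\,\|f\|+Ck\max_{1\le|\gamma|\le2}\|e^\psi U_{j,\beta+\gamma}\|\,(\|f'\|+\tau\|f\|).$$
Since $k=r^3\tau$ and $r\le1$, we obtain
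$$\|e^\psi U_{j,\beta}\|\le Cr^4\|e^\psi U_{j+1,\beta}\|+Cr\max_{1\le|\gamma|\le2}\|e^\psi U_{j,\beta+\gamma}\|.$$
Iterate this in each term until the accumulated power of $r$ is at least $4(k-j)$. This takes at most $4k$ steps. The first index stays at most $k$, and $|\beta|$ increases by at most $8k$. This proves (6.3).

*Second claim:*
$$\|\partial_t^mU_{j,\beta}\|\le C^k(C_1\tau)^mr^{4(k-j)}S\qquad(m+2j+|\beta|\le2k).\tag{6.4}$$
The case $m=0$ is (6.3). The case $m=1$ follows from the energy identity with $\psi=0$, together with (6.3) and $k^2r^{-4}\le\tau^2$.

For $m\ge2$, solve (6.2) for $\partial_t^2U_{j,\beta}$ and differentiate $m-2$ times. This gives a bounded number of terms, each with fewer than $m$ derivatives and with indices in the range of (6.4). Since $m\le2\tau$ and $k^2r^{-4}\le\tau^2$, induction proves (6.4) if $C_1$ is large.

Now use (6.4) with $j=0$, $\beta=0$ and $m\in\{0,2k\}$. With $\mu=\max(|\xi_1|,\tau)$, it gives
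$$\big\|(\mu/\tau)^{2k}(\tau/k)^{4k/3}\,\widehat{\chi_ku}(\cdot,\eta)\big\|_{L^2(d\xi_1)}\le C^kS(\eta).$$
The weight on the left is at least $(\mu/k)^{4k/3}\ge(|\xi|/(2k))^{4k/3}$. By Plancherel's theorem, $\|S\|_{L^2(d\eta)}\le C^k\max_{j\le k}k^{-2j}\|P_0^ju\|_{L^2(W)}$. This proves (6.1). ∎

**End of the proof of Theorem 4.** If $u\in G^s(\Omega;P_0)$, then (6.1) gives
$$\|D^\beta u\|_{L^2(V)}\le C^{k+1}k^{(2s-2/3)k}\qquad(|\beta|\le4k/3).$$
Hence $u\in G^{(3s-1)/2}(\Omega)$. ∎

**Proof of Theorem 1(b).** One inclusion is (3.2). For the other, let $u\in\mathcal C(\Omega;P_0)$. For $\lambda\ge1$ put
$$\epsilon(\lambda)=\inf_{k\ge1}\|\widehat{\chi_ku}\|_{L^2(|\xi|\ge\lambda/2)}.$$

If $\|P_0^ju\|_{L^2(W)}\le C_hh^{2j}M_{2j}$, then by log-convexity the maximum in (6.1) is at most $C_h(k^{2k}+h^{2k}M_{2k})$. Given $q\ge0$, apply (6.1) with $q<2k\le q+2$. By (A) and (D), the sequence
$$q\mapsto\sup_{\lambda\ge1}(\lambda^{2/3}q^{1/3})^q\,\epsilon(\lambda)$$
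is allowed. Thus $\epsilon(\lambda)\Phi_M^{2/3}(\lambda/h)$ is bounded for some $M,h$ (Roumieu case) or for all $M,h$ (Beurling case). By Lemma 2.1, $(E_{2/3})$ holds, so the same is true with $\Phi^1$ in place of $\Phi^{2/3}$. Hence
$$q\mapsto\sup_{\lambda\ge1}\lambda^q\epsilon(\lambda)\quad\text{is allowed.}\tag{6.5}$$

To convert this into bounds on derivatives, put
$$G_\lambda(x)=e^{-\lambda|x|^2/2}\prod_i\frac{\sin\lambda x_i}{\pi x_i},\qquad K_\lambda=G_{2\lambda}-G_\lambda.$$
The function $\widehat G_\lambda$ is the convolution of the indicator of $[-\lambda,\lambda]^n$ with the Gaussian density of variance $\lambda$. So $|\widehat K_\lambda|\le1$, and $|\widehat K_\lambda(\xi)|\le Ce^{-c(\lambda+|\xi|)}$ unless $\lambda/2\le|\xi|\le4n\lambda$. On compact sets not containing $0$, Cauchy's estimates give $|D^\beta K_\lambda|\le C^{|\beta|+1}|\beta|!\,e^{-c\lambda}$.

Let $f=\mathbf 1_Wu$. Split $f=\chi_ku+(f-\chi_ku)$ and take the infimum over $k$. We obtain
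$$\|D^\beta(K_\lambda*f)\|_{L^2(V)}\le(4n\lambda)^{|\beta|}\epsilon(\lambda)+C^{|\beta|+1}|\beta|!\,e^{-c\lambda}.$$
Finally, $f=G_1*f+\sum_{i\ge0}K_{2^i}*f$ in $L^2$, and $G_1*f$ is entire. Summing gives
$$\|D^\beta u\|_{L^2(V)}\le C^{|\beta|+1}\Big(|\beta|!+\sup_{\lambda\ge1}\lambda^{|\beta|+1}\epsilon(\lambda)\Big).$$
The ball $V\Subset\Omega$ was arbitrary. By (6.5), (A), (D) and Sobolev's inequality, $u\in\mathcal C(\Omega)$. ∎

## References

[BM] M. S. Baouendi, G. Métivier, *Analytic vectors of hypoelliptic operators of principal type*, Amer. J. Math. 104 (1982), 287–319.

[BJ] C. Boiti, D. Jornet, *A simple proof of Kotake–Narasimhan theorem in some classes of ultradifferentiable functions*, arXiv:1604.03932.

[F] S. Fürdös, *The Kotake–Narasimhan theorem in general ultradifferentiable classes*, arXiv:2212.11905.

[FS1] S. Fürdös, G. Schindl, *The theorem of iterates for elliptic and non-elliptic operators*, arXiv:2103.02285.

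[FS2] S. Fürdös, G. Schindl, *Ellipticity and the problem of iterates in Denjoy–Carleman classes*, arXiv:2212.12260.

[GS] I. M. Gelfand, G. E. Shilov, *Generalized Functions*, Vol. 2, Academic Press, 1968.

[H1] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[H2] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[K] H. Komatsu, *A proof of Kotaké and Narasimhan's theorem*, Proc. Japan Acad. 38 (1962), 615–618.

[KN] T. Kotake, M. S. Narasimhan, *Regularity theorems for fractional powers of a linear elliptic operator*, Bull. Soc. Math. France 90 (1962), 449–471.

[M] G. Métivier, *Propriété des itérés et ellipticité*, Comm. Partial Differential Equations 3 (1978), 827–876.

[RS] A. Rainer, G. Schindl, *Composition in ultradifferentiable classes*, Studia Math. 224 (2014), 97–131.
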